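\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{th:A}}
\newtheorem*{thmB}{Theorem \ref{th:B}}
\newtheorem*{thmC}{Theorem \ref{th:C}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Five twists suffice]{Five twists suffice for full irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

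\begin{abstract}
  Clay and Pettet showed that large powers of the Dehn twists for two
  filling cyclic splittings of a free group generate a free group
  whose elements are hyperbolic and fully irreducible, apart from the
  conjugates of powers of the generators. We prove that all exponents
  of absolute value at least five work, for every pair of filling
  splittings and in every rank. We also show that, unlike for
  surfaces, the statement is false for the twists themselves.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

An element of $\Out F_k$ is \emph{fully irreducible} if it has no
periodic conjugacy class of proper free factors, and \emph{hyperbolic}
(or \emph{atoroidal}) if it has no periodic conjugacy class of
nontrivial elements. Outer automorphisms with both properties are the
counterparts of pseudo-Anosov mapping classes of closed surfaces.
Thurston \cite{Thurston} obtained pseudo-Anosov classes as products of
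Dehn twists about two filling curves, and Clay and Pettet \cite{CP}
carried this construction over to $\Out F_k$, with splittings over
$\BZ$ in place of curves. Thurston's theorem applies to the twists as
they are. The theorem of Clay and Pettet applies to powers beyond a
threshold that depends on the two splittings.

In this paper we replace that threshold by the number five. We first
recall what is known about it.

\medskip
\noindent {\bf Thresholds depending on the splittings:} The exponent
in \cite[Theorem 5.3]{CP} is computed from bounded cancellation
constants between bases adapted to the two splittings. Seo \cite{Seo}
treats finite collections of twists about primitive tori and obtains
right-angled Artin groups, with exponents depending on intersection
numbers.

\medskip
\noindent {\bf Thresholds depending on the rank:} Bering \cite{Bering}
proved that the $N$th powers of two linearly growing elements of
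$\Out F_k$ generate an abelian or a free group, where
$N=(48k^2-48k+3)\,|\GL(k,\BZ/3\BZ)|$. That theorem concerns the
isomorphism type of the group, and does not assert irreducibility of
its elements.

\medskip
\noindent {\bf Distant splittings:} G\"ultepe \cite{Gultepe} showed
that no powers are needed to obtain fully irreducible elements when
the splittings are far apart in the free factor complex, and similarly
for hyperbolic elements and the intersection graph. The required
distance depends on $k$.

\medskip

Our result needs no distance hypothesis, and most of it does not
require the splittings to fill. Two cyclic trees are
\emph{hyperbolic--hyperbolic} if the edge groups of each act
hyperbolically on the other. Filling pairs have this property.

\begin{thmA}
  Let $\delta_1,\delta_2\in\Out F_k$ be the Dehn twists for a
  hyperbolic--hyperbolic pair of cyclic trees, and let
  $\Gamma=\la\delta_1^m,\delta_2^n\ra$.
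  \begin{enumerate}
  \item If $|m|,|n|\geq4$, then $\Gamma$ is free with basis
    $\delta_1^m,\delta_2^n$.
  \item If $|m|,|n|\geq5$ and $\phi\in\Gamma$ is not conjugate in
    $\Gamma$ to a power of $\delta_1^m$ or $\delta_2^n$, then every
    $\phi$--periodic conjugacy class of a free factor or cyclic
    subgroup is fixed by both $\delta_1$ and $\delta_2$. In
    particular, if the trees fill, then $\phi$ is hyperbolic and fully
    irreducible.
  \end{enumerate}
\end{thmA}

For hyperbolic--hyperbolic pairs of one-edge splittings, part (1)
lowers Bering's exponent to $4$. Bering's theorem covers other pairs
as well, which we do not consider.

One would like to remove the powers altogether, as on a surface. This
cannot be done, even if one of the two exponents is allowed to be
large.

\begin{thmC}
  For every $k\geq3$ there are filling cyclic trees for $F_k$ whose
  Dehn twists $\delta_1,\delta_2$ have the following property: for
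  every $n$, the element $\delta_1^{-1}\delta_2^n\delta_1\delta_2^n$
  fixes the conjugacy class of a primitive element.
\end{thmC}

Thus the least $N$ such that both conclusions of Theorem \ref{th:A}
hold for all filling pairs and all $|m|,|n|\geq N$ satisfies
$2\leq N\leq5$. We have not determined which of these four values it
takes.

Theorem \ref{th:A} is deduced by the ping pong argument of
Hamidi-Tehrani \cite{HT}, which Clay and Pettet adapted to free
factors by means of their \emph{free volume} $\vol_T(H)$ (Definition
\ref{def:vol}). What is new here is the following estimate.

\begin{thmB}
  Let $T$ and $Y$ be a hyperbolic--hyperbolic pair of cyclic trees,
  $\delta$ the Dehn twist for $T$, and $H\subseteq F_k$ a finitely
  generated subgroup with $\vol_T(H)>0$. For $|n|\geq4$,
  \[ \vol_Y(H)+\vol_Y(\delta^n(H))>(|n|-3)\vol_T(H). \]
  If $H$ is cyclic, the left side is at least $(|n|-2)\vol_T(H)$.
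\end{thmB}

The corresponding estimate \cite[Theorem 4.6]{CP} has a larger leading
term, but it applies to malnormal or cyclic subgroups and contains
constants that depend on the trees and on the rank of $H$. On a
surface one has
\[ i(\gamma,\alpha)+i(\delta_\beta^n(\gamma),\alpha)\geq
   |n|\,i(\gamma,\beta)\,i(\alpha,\beta), \]
and a version with $|n|-2$ in place of $|n|$ for multi-twists of mixed
sign \cite{FLP,Ivanov}.

The obstacle to a uniform estimate is that the segments inserted by a
twist can cancel against arbitrarily long neighboring words. We do not
try to bound this cancellation. We show that a cancelled edge
reappears in another translate of $H$ or of $\delta^n(H)$, and that
different cancelled edges reappear in different translates. The idea
of counting along a single extremal edge in each period comes from the
work of Duncan and Howie \cite{DH} and from the stackings of Louder
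and Wilton \cite{LW}. Our use of projections between axes is in the
spirit of Behrstock's inequality \cite{Behrstock}. No results from
these three papers are needed.

Section \ref{sc:prelim} fixes definitions and notation. Section
\ref{sc:finding} gives a lower bound for free volume in terms of a
local configuration, and Section \ref{sc:growth} counts these
configurations to prove Theorem \ref{th:B}. Theorem \ref{th:A} is
proved in Section \ref{sc:pingpong} and Theorem \ref{th:C} in Section
\ref{sc:example}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Basics}

Write $F=F_k$, where $k\geq2$. Trees are simplicial with edges of
length one, and $\ell_T$ denotes translation length. Suppose that a
finitely generated subgroup $H$ acts on $T$ without a fixed point.
Then it has a unique minimal subtree $T^H$, which is a union of axes
\cite{CM,Serre}. This subtree has no vertices of valence one and
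$T^H/H$ is finite. If $H$ has a fixed point, $T^H$ denotes a chosen
fixed vertex.

For a line $B$ in a tree, let $\pi_B$ be the closest point projection
onto $B$. If $A$ is another line, $\pi_B(A)$ is either $A\cap B$ or a
single vertex.

\begin{lem}\label{lm:proj}
  Let $A,B,C$ be lines in a tree with
  $\pi_B(A)\cap\pi_B(C)=\emptyset$. Then
  $\dist(z,C)\geq\dist(z,B)+1$ for all $z\in A$, and
  $\pi_A(C)\subseteq\pi_A(B)$.
\end{lem}

\begin{proof}
  The geodesic from $z\in A$ to $x\in C$ passes through $\pi_B(z)$ and
  then through $\pi_B(x)$, and these points are at distance at least
  one. This gives the inequality. The point $\pi_B(x)$ is not on $A$
  and lies on every geodesic from $A$ to $x$, so
  $\pi_A(x)=\pi_A(\pi_B(x))$.
\end{proof}

\subsection{Dehn twist automorphisms}

By a \emph{cyclic tree} we mean the Bass--Serre tree $T$ of a
nontrivial splitting $F=A*_{\la c\ra}B$ or
$F=\la A,t\mid t^{-1}ct=c'\ra$, where $\la c\ra$ is a maximal cyclic
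subgroup of $F$. (For other edge groups see Remark \ref{rm:roots}.)
Its \emph{Dehn twist} $\delta$ is the identity on $A$, and sends
$b\mapsto cbc^{-1}$ for $b\in B$, respectively $t\mapsto ct$. We use
the same symbol for the outer class.

Orient the edge fixed by $c$ away from the vertex fixed by $A$, and
orient all other edges equivariantly. An edge $e$ runs from $o(e)$ to
$\tau(e)$. Its stabilizer has a generator $c_e$ conjugate to $c$, with
$c_{\gamma e}=\gamma c_e\gamma^{-1}$. As $\la c\ra$ is malnormal,
distinct edges have distinct stabilizers. The stabilizer of a vertex
$u$ is denoted $G_u$.

Fix $n\in\BZ$. There are elements $g_u\in F$, indexed by the vertices
of $T$, such that
\begin{equation}\label{eq:g}
  g_{\gamma u}=\delta^n(\gamma)\,g_u\,\gamma^{-1}
  \quad\text{and}\quad
  g_{\tau(e)}=g_{o(e)}\,c_e^{\,n}.
\end{equation}
Indeed, put $g_u=1$ at the vertex fixed by $A$ and, for an amalgam,
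$g_u=c^n$ at the vertex fixed by $B$. The first formula then defines
$g_u$ for all $u$. The second holds for the edge fixed by $c$, and
hence for all edges. The map $h$ that agrees with $g_u$ on the edges
at $u$, for each $u$, is an automorphism of $T$ satisfying
$h(\gamma x)=\delta^n(\gamma)h(x)$. Note that \eqref{eq:g} is
preserved if we reverse all edges and invert all $c_e$.

\subsection{Free volume and filling}

The following notions are due to Clay and Pettet \cite{CP}.

\begin{defi}\label{def:vol}
  The \emph{free volume} $\vol_T(H)$ of a finitely generated subgroup
  $H$ is the number of $H$--orbits of edges of $T^H$ with trivial
  stabilizer in $H$. Two cyclic trees \emph{fill} if no conjugacy
  class of a proper free factor or nontrivial cyclic subgroup is fixed
  by both of their Dehn twists.
\end{defi}

This form of the definition of filling is equivalent to the original
one by \cite[Lemma 2.5]{CP}. Free volume is a conjugacy invariant,
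$\vol_T(\la g\ra)=\ell_T(g)$, and the map $h$ shows that
$\vol_T(\delta^n(H))=\vol_T(H)$. The next lemma is one direction of
\cite[Lemma 2.5]{CP}.

\begin{lem}\label{lm:zero}
  If $X$ is a free factor or a cyclic subgroup with $\vol_T(X)=0$,
  then $\delta$ fixes the conjugacy class of $X$.
\end{lem}

\begin{proof}
  Take $n=1$ in \eqref{eq:g}. If $X\subseteq G_u$, then $\delta$ acts
  on $X$ as conjugation by $g_u$. Otherwise $X$ is not cyclic, so it
  is a free factor and is closed under taking roots. Thus $c_e\in X$
  for every edge $e$ of $T^X$. Fixing a vertex $u\in T^X$, we get
  $g_{u'}\in g_uX$ for all vertices $u'\in T^X$. Hence
  $\delta(\gamma)=g_{\gamma u}\gamma g_u^{-1}\in g_uXg_u^{-1}$ for
  $\gamma\in X$. Nested free factors of the same rank are equal.
\end{proof}

In particular a filling pair is hyperbolic--hyperbolic: an edge group
of one tree that was elliptic in the other would be fixed by both
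twists.

\section{Finding free volume}\label{sc:finding}

Throughout this section and the next, $T$, $Y$, $\delta$ and $H$ are
as in Theorem \ref{th:B}. We fix $n\geq4$ and put $H'=\delta^n(H)$.

Fix an edge $f$ of $Y$, with stabilizer $\la d\ra$, and let $\alpha$
be the axis of $d$ in $T$. Since $d$ is hyperbolic in $T$,
\begin{equation}\label{eq:free}
  \text{each vertex group $G_u$ of $T$ acts freely on the edges of $Y$.}
\end{equation}
For an edge $e$ of $T$, let $A_e$ be the axis of $c_e$ in $Y$, and put
$p=\ell_Y(c_e)>0$. We abbreviate $\pi_{A_e}$ to $\pi_e$, and
$\pi_{A_e}(A_{e'})$ to $\pi_e(e')$.

\subsection{An extremal source}

An edge $e$ of $T$ is a \emph{source} if $f\subset A_e$. Otherwise
$A_e$ lies on one of the two sides of $f$, which we call the
\emph{side of $e$}. There are $p$ orbits of sources under $\la d\ra$.
Let $Z$ be the smallest subtree of $T$ containing $\alpha$ and all
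sources. Then $\la d\ra$ acts freely on $Z$ with finite quotient, so
$Z$ is locally finite and $\alpha$ is the only line in $Z$.

\begin{lem}\label{lm:overlap}
  If $e\neq e'$ share a vertex, then $\pi_e(e')$ has length at most
  $p$. If the length equals $p$ for some such pair, then the sources
  are exactly the edges of $\alpha$.
\end{lem}

\begin{proof}
  Let $u$ be the common vertex. If $A_e\cap A_{e'}$ contains $p+1$
  edges, then one of $c_e^{-1}c_{e'}^{\pm1}\in G_u$ fixes an edge of
  $Y$. This element is trivial by \eqref{eq:free}, so $e=e'$.

  Suppose that $A_e\cap A_{e'}$ has $p$ edges. Then it contains a
  $\la c_e\ra$--translate of every edge of $A_e$. Hence every source
  can be written as $ge$ with $ge'$ also a source. Symmetrically,
  every source can be written as $ge'$ with $ge$ a source.

  Assume that $e$ and $e'$ both begin, or both end, at $u$. Then
  $e'=\gamma e$ with $\gamma\in G_u-\la c_e\ra$. We obtain sources
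  $g_1e,g_2e,\dots$ with $g_{i+1}\in g_i\gamma\la c_e\ra$, all
  incident to the vertex $g_1u$. Two of them coincide, which gives a
  relation between $\gamma$ and $c_e$ in which $\gamma$ has nonzero
  exponent sum. This is impossible, since $\gamma$ and $c_e$ do not
  commute and so freely generate a free group.

  Thus one of $e,e'$ ends at $u$ and the other begins there. Every
  source is therefore followed and preceded by a source, and lies on
  an oriented line of sources. That line must be $\alpha$.
\end{proof}

\begin{lem}\label{lm:marks}
  After possibly reversing the orientation of $T$, there are a source
  $e_0$, from $v$ to $w$, and sets $M_v,M_w\subset A_{e_0}$ with
  $|M_v|+|M_w|\leq2$, such that:
  \begin{enumerate}
  \item if $b\neq e_0$ is an edge of $Z$ at $u\in\{v,w\}$, then
    $\pi_{e_0}(b)$ meets $M_u$;
  \item if $b\neq e_0$ is any edge at $u\in\{v,w\}$, then
    $\pi_{e_0}(c_{e_0}^jb)$ meets $M_u$ for at most $|M_u|$ integers
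    $j$;
  \item if $Z\neq\alpha$, then $w$ is a leaf of $Z$ and
    $M_w=\emptyset$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Suppose $Z=\alpha$, and let $e_0$ be any source. At each endpoint
  $u$ of $e_0$ there is one other edge $b$ of $Z$. Let $M_u$ consist
  of one point of $\pi_{e_0}(b)$. If all edges of $\alpha$ are
  sources, take this point to be the midpoint of $f$.

  Suppose $Z\neq\alpha$. Choose an edge of $Z$ whose midpoint is as
  far as possible from $\alpha$, and let $v$ be its endpoint nearer to
  $\alpha$. The edges of $Z$ at $v$ that lead away from $\alpha$ end
  in leaves of $Z$, so they are sources. Call them outward. There is
  one other edge $b_1$ of $Z$ at $v$ if $v\notin\alpha$, and there are
  two others $b_1,b_2$ if $v\in\alpha$. Pick $z\in A_{b_1}$, and let
  $e_0$ be an outward edge maximizing $\dist(z,A_{e_0})$. For any
  other outward edge $b$ we have $\pi_{e_0}(z)\in\pi_{e_0}(b)$, since
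  otherwise $A_b$ would be farther from $z$ than $A_{e_0}$. Let $M_v$
  consist of $\pi_{e_0}(z)$ and, if $b_2$ exists, one point of
  $\pi_{e_0}(b_2)$. Put $M_w=\emptyset$, and orient $T$ so that
  $v=o(e_0)$.

  In both cases (1) and (3) hold. By Lemma \ref{lm:overlap}, either
  $\pi_{e_0}(b)$ always has length less than $p$, or it has length at
  most $p$ and the chosen points are midpoints of edges. Either way it
  contains at most one $\la c_{e_0}\ra$--translate of each chosen
  point. This gives (2).
\end{proof}

An edge $b\neq e_0$ at $u\in\{v,w\}$ is \emph{blocked} for $e_0$ if
$\pi_{e_0}(b)$ meets $M_u$, and \emph{clear} for $e_0$ otherwise. We
transport these notions to each edge $d^je_0$ by $d^j$. A clear edge
is not in $Z$. It is therefore not a source, and its side is the side
of $f$ containing its projection to $A_{d^je_0}$.

\subsection{Copies and their partners}

A \emph{copy} is an element of $F/H\sqcup F/H'$. For $K=\gamma H$ put
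$T_K=\gamma T^H$ and $Y_K=\gamma Y^H$, and similarly for
$K=\gamma H'$. Both trees are invariant under the stabilizer $F_K$ of
$K$. We say that $K$ contains a vertex or edge if $T_K$ does, and write
$\St_u(K)$ for the set of edges of $T_K$ at a vertex $u\in T_K$. This
set has at least two elements, and has finitely many orbits under
$F_K\cap G_u$.

A copy $K$ is \emph{cut} if $f\subset Y_K$. Otherwise the \emph{side
of $K$} is the side of $f$ containing $Y_K$. Since $Y$ has one orbit
of edges,
\begin{equation}\label{eq:cut}
  \vol_Y(H)+\vol_Y(H')=\#\{\text{free $\la d\ra$--orbits of cut copies}\}.
\end{equation}

\begin{lem}\label{lm:partner}
  For each vertex $u$ of $T$ there is an involution $\sigma_u$ of the
  set of copies containing $u$, exchanging copies of $H$ with copies
  of $H'$, such that:
  \begin{enumerate}
  \item $\sigma_{\gamma u}(\gamma K)=\gamma\sigma_uK$ for all
    $\gamma\in F$;
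  \item $\St_u(\sigma_uK)=\St_u(K)$;
  \item if $K$ contains $e$, then
    $\sigma_{o(e)}K=c_e^{\pm n}\sigma_{\tau(e)}K$, where the sign is
    $+$ for copies of $H$ and $-$ for copies of $H'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $T^{H'}=h(T^H)$. For $u_0\in T^H$ and $u=\gamma u_0$, let
  $\sigma_u$ exchange $\gamma H$ and $\gamma g_{u_0}^{-1}H'$. Every
  copy containing $u$ has one of these forms, and the exchange is well
  defined by the first formula in \eqref{eq:g}. Item (1) is immediate,
  and (2) holds because $h$ agrees with $g_{u_0}$ on the edges at
  $u_0$. The second formula in \eqref{eq:g} gives (3) for copies of
  $H$. The case of $H'$ follows by applying this to $\sigma_{o(e)}K$.
\end{proof}

By (1), the \emph{partners} $K$ and $\sigma_uK$ have the same
stabilizer in $G_u$.

\begin{defi}
  A copy $K$ \emph{straddles} an edge $r\in\la d\ra e_0$ if it
  contains $r$, and contains edges clear for $r$ on both sides of $f$.
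  Let $\nu^+$ be the number of copies that straddle $e_0$ but do not
  straddle $d^je_0$ for any $j>0$. Define $\nu^-$ in the same way
  using $j<0$.
\end{defi}

A straddling copy need not be cut. The goal of this section is to show
that it nevertheless accounts for a cut copy.

\begin{prop}\label{prop:main}
  $\vol_Y(H)+\vol_Y(H')\geq\max\{\nu^+,\nu^-\}$.
\end{prop}

\subsection{Moves}

Let $e$ be an edge not in $Z$, let $u$ be its endpoint nearer to $Z$,
and let $u'$ be its other endpoint. If $K$ contains $e$, we call
$(K,e)$ a \emph{move} if there is an edge $r$ at $u$, the
\emph{reference edge}, such that:
\begin{enumerate}
\item[(M1)] either $u\notin Z$ and $r$ is the edge at $u$ leading
  toward $Z$, or $r\in\la d\ra e_0$ and $e$ is clear for $r$;
\item[(M2)] $\pi_e(b)$ meets $\pi_e(r)$ for every $b\neq e$ in
  $\St_u(K)$.
\end{enumerate}
The \emph{ray} of the move is the sequence of copies
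\[ K^0=K,\quad K^1=\sigma_{u'}K^0,\quad K^2=\sigma_uK^1,\quad
   K^3=\sigma_{u'}K^2,\quad\dots, \]
all of which contain $e$. By Lemma \ref{lm:partner} there is
$\epsilon=\pm1$ such that
\begin{equation}\label{eq:ray}
  K^{2i}=c_e^{\epsilon in}K
  \quad\text{and}\quad
  K^{2i-1}=c_e^{\epsilon in}\sigma_uK\qquad(i\geq1).
\end{equation}
Both copies have star $c_e^{\epsilon in}\St_u(K)$ at $u$. Replacing
$K$ by $\sigma_uK$ changes the sign of $\epsilon$.

Fix a base point $z_u\in Y$ for each vertex $u$ of $T$. If $u\in Z$,
take the midpoint of $f$. If $u\notin Z$, take any point on the axis
of the edge at $u$ leading toward $Z$. For every move we then have
$z_u\in A_r$.

\begin{lem}\label{lm:ray}
  Let $(K,e)$ be a move, with notation as above.
  \begin{enumerate}
  \item For $j\geq1$, every edge $b\neq e$ of $\St_u(K^j)$ satisfies
    \[ \dist(z_u,A_b)>\dist(z_u,A_e),\qquad
       \dist(A_r,A_b)>\dist(A_r,A_e), \]
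    and $\pi_r(b)\subseteq\pi_r(e)$. Moreover, $T_{K^j}$ contains
    neither $r$ nor any edge of $Z$, and $u$ is its vertex nearest to
    $Z$.
  \item The ray of $(K,e)$ is disjoint from the ray of any other move
    $(L,e)$ along the same edge.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) By (M2) and \eqref{eq:ray}, $\pi_e(b)$ is obtained from an
  interval meeting $\pi_e(r)$ by a translation of length at least
  $np$. Both intervals have length at most $p$, so $\pi_e(b)$ is
  disjoint from $\pi_e(r)$. Lemma \ref{lm:proj} gives the inequalities
  and the inclusion. The inequalities show that $b\neq r$, which
  finishes the proof if $u\notin Z$. If $u\in Z$, the inclusion shows
  that all edges of $\St_u(K^j)$ are clear for $r$, so none is in $Z$.

  (2) For any move $(L,e)$ and any $b\neq e$ in $\St_u(L)$, the
  interval $\pi_e(b)$ has a point within distance $p$ of $\pi_e(z_u)$,
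  by (M2). If this holds for both $b$ and $c_e^{in}b$, then
  $|i|np\leq3p$, and so $i=0$ because $n\geq4$.

  Suppose the rays of $(K,e)$ and $(L,e)$ meet. By \eqref{eq:ray}, $L$
  is $c_e^{in}K$ or $c_e^{in}\sigma_uK$ for some $i\in\BZ$. The
  previous paragraph gives $i=0$, so if $L\neq K$ then $L=\sigma_uK$.
  The stars at $u$ along the two rays are then
  $c_e^{\epsilon in}\St_u(K)$ and $c_e^{-\epsilon i'n}\St_u(K)$ with
  $i,i'\geq0$. By the previous paragraph these agree only when
  $i=i'=0$, that is, at the initial terms $K$ and $\sigma_uK$. These
  are distinct, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
  Call a move $(K,e)$ \emph{active} if $K$ is not cut and the sides of
  $K$ and $e$ differ. From each uncut straddling copy we construct a
  finite sequence of active moves that leads to a cut copy.

  \smallskip
  \emph{The first move.} Let $K$ be uncut and straddle $r$. Choose an
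  edge $b$ of $T_K$, at an endpoint $u$ of $r$, that is clear for $r$
  and whose side is opposite to that of $K$.

  Only finitely many edges of $\St_u(K)$ have this side. To see this,
  represent each $(F_K\cap G_u)$--orbit in $\St_u(K)$ by an edge $b'$,
  and join $Y_K$ to $A_{b'}$ by a segment $J$. If
  $\eta\in F_K\cap G_u$ and $\eta b'$ has the side opposite to $K$,
  then $f\subset\eta J$. By \eqref{eq:free} this happens for finitely
  many $\eta$.

  The edges $e\in\St_u(K)-\{r\}$ with $\pi_r(e)\subseteq\pi_r(b)$ are
  clear for $r$ and have the same side as $b$. Among them choose one
  maximizing $\dist(A_r,A_e)$. Then (M2) holds by Lemma \ref{lm:proj},
  so $(K,e)$ is an active move.

  \smallskip
  \emph{The next move.} Let $(K,e)$ be any active move, with $u,u',r$
  as above. Since $f\not\subset A_e$, the translates of a point of $Y$
  by large powers of $c_e^{\pm1}$ lie on the side of $e$. So by
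  \eqref{eq:ray} there is a least $j\geq1$ such that $K^j$ is cut or
  has the side of $e$. If $K^j$ is cut, we stop and call $K^j$ the
  \emph{end} of the sequence.

  Otherwise $K^{j-1}$ and $K^j$ are uncut, have opposite sides, and
  are partners at a vertex $x\in\{u,u'\}$. Their common stabilizer in
  $G_x$ fixes the arc joining $Y_{K^{j-1}}$ to $Y_{K^j}$, which
  contains $f$. This stabilizer is trivial by \eqref{eq:free}, so
  their common star $S$ at $x$ is finite. Put $r'=e$ if $x=u'$, and
  $r'=r$ if $x=u$. In the latter case $j\geq2$, and Lemma
  \ref{lm:ray}(1) applies to $S$.

  Choose $e'\in S-\{e\}$ maximizing $\dist(A_{r'},A_{e'})$. In both
  cases this is the maximum over all of $S$, so (M2) holds for $e'$
  with reference edge $r'$ by Lemma \ref{lm:proj}. Condition (M1) is
  evident if $x=u'$, and follows from Lemma \ref{lm:ray}(1) if $x=u$.
  Exactly one of $K^{j-1},K^j$ has the side opposite to that of $e'$.
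  This copy and $e'$ form the next active move.

  \smallskip
  \emph{The sequence stops.} At each step the edge either gets farther
  from $Z$, or keeps its nearer endpoint and reference edge while its
  axis gets farther from $A_r$. So the edges are distinct, and they
  all project to the same vertex of $Z$. Each edge after the first
  belongs to the finite star $\St_x(L)$ of a pair $(L,x)$ for which
  $f$ separates $Y_L$ from $Y_{\sigma_xL}$.

  There are finitely many $F$--orbits of pairs $(L,x)$ with
  $x\in T_L$, and for each pair only finitely many edges separate
  $Y_L$ from $Y_{\sigma_xL}$. Hence the pairs separated by $f$ fall
  into finitely many $\la d\ra$--orbits. As $\la d\ra$ acts freely on
  $Z$, only finitely many of them have $x$ projecting to a given
  vertex of $Z$. The sequence is therefore finite.

  \smallskip
  \emph{The end determines the start.} Let $L$ be the end, and $(K,e)$
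  the last move. By Lemma \ref{lm:ray}(1), $u$ is the vertex of $T_L$
  nearest to $Z$, and $e$ is the unique edge of $\St_u(L)$ whose axis
  is nearest to $z_u$. So $L$ determines $e$, and by Lemma
  \ref{lm:ray}(2) it determines $K$.

  Now let $(K,e)$ be any move in the sequence. It is the first move
  exactly when $\St_u(K)$ contains an edge of $Z$. If it is not the
  first, then $K$ lies in the ray of the preceding move, and the edge
  of that move can be read off from $\St_u(K)$. It is the edge leading
  from $u$ toward $Z$, if $u\notin Z$ and $K$ contains that edge.
  Otherwise it is the unique edge of $\St_u(K)$ whose axis is nearest
  to $z_u$. By Lemma \ref{lm:ray}(2) the preceding move is determined.
  By induction, sequences with the same end start from the same copy.

  \smallskip
  \emph{Counting.} Let $\CL$ be the set of copies $K$ for which
  $\{j\mid K\text{ straddles }d^je_0\}$ has a largest element. The
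  group $\la d\ra$ acts freely on $\CL$, with $\nu^+$ orbits. Send
  $K\in\CL$ to itself if it is cut, and otherwise to the end of a
  sequence starting from $K$. The construction of sequences is
  $\la d\ra$--invariant, so the choices can be made equivariantly.
  Members of $\CL$ contain an edge of $Z$ and ends do not. Together
  with the previous step, this shows that we have an equivariant
  injection of $\CL$ into the set of cut copies. Now \eqref{eq:cut}
  gives the bound by $\nu^+$. The bound by $\nu^-$ is symmetric.
\end{proof}

\section{Twisted volume growth}\label{sc:growth}

It remains to estimate $\nu^\pm$. In this section we write
$c=c_{e_0}$ and $\pi=\pi_{e_0}$, and the words blocked and clear refer
to $e_0$.

\subsection{Families}

The $\la c\ra$--orbits of copies of $H$ containing $e_0$ correspond to
the edges of $T^H/H$. Such an orbit, together with its partners at
$v$, will be called a \emph{family}. The families partition the copies
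containing $e_0$. Exactly $\vol_T(H)$ of them are \emph{free}, meaning
that $\la c\ra$ acts freely on them. The other families are finite.

Given a free family, choose a copy $K$ of $H$ in it and put
$S_v=\St_v(K)$ and $S_w=\St_w(K)$. The members of the family are
$K_i=c^iK$ and $K_i'=c^i\sigma_vK$ for $i\in\BZ$. By Lemma
\ref{lm:partner}, their stars are
\begin{equation}\label{eq:stars}
  \St_v(K_i)=\St_v(K_i')=c^iS_v,\qquad
  \St_w(K_i)=c^iS_w,\qquad \St_w(K_i')=c^{i+n}S_w.
\end{equation}

\begin{lem}\label{lm:finite}
  For a free family, a vertex $u\in\{v,w\}$ and an edge $b\neq e_0$ at
  $u$, the set $\{j\mid c^jb\in S_u\}$ is finite.
\end{lem}

\begin{proof}
  The group $Q=F_K\cap G_u$ is an intersection of two finitely
  generated subgroups of $F$, so it is finitely generated by Howson's
  theorem \cite{Howson}. It has finitely many orbits on $S_u$. Hence
  there is a $Q$--invariant subtree of $Y$, with finitely many orbits
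  of edges, that meets the axis of every edge in $S_u$. If the set
  were infinite, this subtree would contain infinitely many of the
  edges $c^if$. Two of these would lie in one $Q$--orbit, and
  \eqref{eq:free} would give $c^j\in Q$ for some $j\neq0$. This
  contradicts freeness of the family.
\end{proof}

\begin{lem}\label{lm:count}
  Consider a free family and integers $s,s'\geq0$. Let
  $b,c^sb\in S_v-\{e_0\}$ and $b',b''\in S_w-\{e_0\}$, and suppose
  there is a vertex $y\in\pi(b')$ with $c^{s'}y\in\pi(b'')$. Assume
  that $b''=c^{s'}b'$ or that $M_w=\emptyset$. Then there are
  $I,I'\subset\BZ$ with $|I|+|I'|\geq n+s+s'-2$ such that:
  \begin{enumerate}
  \item for $i\in I$, the edges $c^{i+s}b$ and $c^ib'$ of $K_i$ are
    clear and have opposite sides;
  \item for $i\in I'$, the edges $c^ib$ and $c^{i+n}b''$ of $K_i'$ are
    clear and have opposite sides.
  \end{enumerate}
  In particular, these members of the family straddle $e_0$.
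\end{lem}

\begin{proof}
  Pick a vertex $x\in\pi(b)$. Let $i_1$ and $i_2$ be the least
  integers for which $c^{i_1}x$ and $c^{i_2}y$ lie on the side of $f$
  containing the attracting end of $c$. Put
  \[ I_0=\{i\mid i_1-s\leq i<i_2\},\qquad
     I_0'=\{i\mid i_2-s'-n\leq i<i_1\}. \]
  Then $|I_0|+|I_0'|\geq n+s+s'$. For $i\in I_0$ the edge $f$
  separates $c^{i+s}x$ from $c^iy$, and for $i\in I_0'$ it separates
  $c^ix$ from $c^{i+n+s'}y$. So it suffices to discard the indices for
  which one of the two named edges is blocked.

  The edges used at $v$ are of the form $c^jb$, with $j\geq i_1$ for
  $I_0$ and $j<i_1$ for $I_0'$. No edge is used twice, so by Lemma
  \ref{lm:marks}(2) we discard at most $|M_v|$ indices on their
  account. If $M_w=\emptyset$, no edge at $w$ is blocked. Otherwise
  the edges used at $w$ are of the form $c^jb'$, with $j<i_2$ for
  $I_0$ and $j\geq i_2$ for $I_0'$, and we discard at most $|M_w|$
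  more indices.
\end{proof}

Taking $s=s'=0$ shows that every free family has at least $n-2$
members straddling $e_0$.

\subsection{Linear growth}

\begin{thm}\label{th:B}
  Let $T$ and $Y$ be a hyperbolic--hyperbolic pair of cyclic trees,
  $\delta$ the Dehn twist for $T$, and $H\subseteq F_k$ a finitely
  generated subgroup with $\vol_T(H)>0$. For $|n|\geq4$,
  \[ \vol_Y(H)+\vol_Y(\delta^n(H))>(|n|-3)\vol_T(H). \]
  If $H$ is cyclic, the left side is at least $(|n|-2)\vol_T(H)$.
\end{thm}

\begin{proof}
  Exchanging $H$ and $\delta^n(H)$, we may assume $n\geq4$. By
  Proposition \ref{prop:main} it is enough to bound
  $\max\{\nu^+,\nu^-\}$ from below.

  \smallskip
  \emph{Case 1: $Z=\alpha$.} Let $b_v$ and $b_w$ be the edges of
  $\alpha$ adjacent to $e_0$ at $v$ and $w$. Both are blocked. A copy
  that straddles $e_0$ and does not contain $b_v$ is counted by one of
  $\nu^\pm$. A copy that straddles $e_0$ and does not contain $b_w$ is
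  counted by the other.

  Fix a free family and put $R=\{j\mid c^jb_v\in S_v\}$, a finite set
  by Lemma \ref{lm:finite}. If $R\neq\emptyset$, take
  $b=c^{\min R}b_v$ and $s=\max R-\min R$. If $R=\emptyset$, take any
  $b\in S_v-\{e_0\}$ and $s=0$. Choose $b'$ and $s'$ in the same way
  from $b_w$ and $S_w$, put $b''=c^{s'}b'$, and apply Lemma
  \ref{lm:count}.

  By \eqref{eq:stars}, $K_i$ and $K_i'$ contain $b_v$ exactly when
  $-i\in R$. If $R\neq\emptyset$, then $-\max R\notin I$ and
  $-\min R\notin I'$, because $b_v$ is blocked. So at most $2s$ of the
  copies supplied by the lemma contain $b_v$. Likewise at most $2s'$
  of them contain $b_w$. The family thus contributes at least
  \[ 2(n+s+s'-2)-2s-2s'=2(n-2) \]
  to $\nu^++\nu^-$. Hence $\max\{\nu^+,\nu^-\}\geq(n-2)\vol_T(H)$.

  \smallskip
  \emph{Case 2: $Z\neq\alpha$.} Here $M_w=\emptyset$. Call a copy
  \emph{continuing} if it straddles $e_0$ and also $d^je_0$ for some
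  $j>0$. Thus $\nu^+$ counts the copies that straddle $e_0$ and are
  not continuing.

  We claim that, after possibly replacing $d$ by $d^{-1}$, there are a
  blocked edge $a$ at $v$, an edge $a_1\neq a$ at $o(a)$, and a set
  $\CA$ of one or two edges other than $a$ at $\tau(a)$, with the
  following properties. The projections $\pi_a(a')$ for $a'\in\CA$
  have a common vertex, and every continuing copy contains $a$, $a_1$
  and a member of $\CA$.

  A continuing copy contains the geodesic in $Z$ whose first edge is
  $e_0$ and whose last edge is $d^je_0$. If $v\notin\alpha$ or
  $\ell_T(d)\geq2$, the first three edges of this geodesic do not
  depend on $j>0$. We take $a$ to be the second edge, and use the
  other two for $a_1$ and $\CA$. If $v\in\alpha$ and $\ell_T(d)=1$,
  then $\alpha$ is coherently oriented. Choose the sign of $d$ so that
  the edge $a$ joining $v$ to $dv$ has $o(a)=v$, and put $a_1=e_0$ and
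  $\CA=\{de_0,da\}$. Let $z$ be an endpoint of $f$. Then
  $\pi_a(z)\in\pi_a(de_0)$, because $z\in A_{de_0}$. Also
  $\pi_a(z)\in\pi_a(da)$, because $d$ fixes $z$ and so
  $\dist(z,A_{da})=\dist(z,A_a)$. This proves the claim.

  Choose $\gamma\in F$ with $\gamma a=e_0$, and put $b_0=\gamma a_1$
  and $\CB=\gamma\CA$. Call a copy \emph{passing} if it contains
  $e_0$, $b_0$ and a member of $\CB$. Translation by $\gamma$ injects
  the continuing copies into the passing copies. Define the
  \emph{surplus} of a family to be the number of its members that
  straddle $e_0$, minus the number that are passing. We will see that
  the latter number is finite. So $\nu^+$ is at least the sum of the
  surpluses.

  A member of a non-free family is fixed by some $c^l$ with $l>0$, and
  contains an edge $b\neq e_0$ at $v$. It then contains all the edges
  $c^{jl}b$, so it straddles $e_0$. Thus non-free families have
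  surplus at least $0$.

  For a free family, consider the finite sets
  \[ R=\{j\mid c^jb_0\in S_v\},\qquad
     R'=\{j\mid c^j\CB\cap S_w\neq\emptyset\}. \]
  By \eqref{eq:stars}, the number of passing members is
  \[ P=|R\cap R'|+|R\cap(R'+n)|. \]
  If $R$ or $R'$ is empty, the surplus is at least $n-2$. Otherwise
  let $s$ and $s'$ be the diameters of $R$ and $R'$. Apply Lemma
  \ref{lm:count} with $b=c^{\min R}b_0$,
  $b'\in c^{\min R'}\CB\cap S_w$ and $b''\in c^{\max R'}\CB\cap S_w$.
  The required vertex $y$ exists because the projections of the edges
  in $\CB$ have a common vertex. We get at least $n+s+s'-2$ straddling
  members. If $s'\geq1$, then
  \[ P\leq|R|+|R'\cap(R'+n)|\leq s+1+\max\{s'+1-n,0\}\leq s+s'. \]
  Symmetrically, $P\leq s+s'$ if $s\geq1$. If $s=s'=0$, then
  $P\leq1$. So the surplus is at least $n-2$, except that it may be
  $n-3$ when $P=1$ and exactly $n-2$ members straddle $e_0$.

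  If no free family has a continuing member, then directly
  $\nu^+\geq(n-2)\vol_T(H)$. This is the case when $H$ is cyclic. For
  then each $T_K$ is a line, and both edges adjacent to $e_0$ in a
  straddling copy are clear, whereas a continuing copy contains the
  blocked edge $a$.

  Otherwise some free family has a continuing member $K_i$ or $K_i'$,
  and so $c^{-i}a\in S_v$. Apply Lemma \ref{lm:count} to this family
  with $b=c^{-i}a$ and $s=s'=0$. As $a$ is blocked, $i\notin I\cup I'$.
  Counting the continuing member too, at least $n-1$ members straddle
  $e_0$. This family therefore has surplus at least $n-2$. Summing
  over all families gives $\nu^+>(n-3)\vol_T(H)$.
\end{proof}

\section{Free factor ping pong}\label{sc:pingpong}

We present the argument of \cite{HT} and \cite[Section 5]{CP} as a
convexity statement. Let $T_1,T_2$ be a hyperbolic--hyperbolic pair of
cyclic trees with Dehn twists $\delta_1,\delta_2$, and read the
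subscripts of $T$ and $\delta$ modulo $2$. Given a finitely generated
subgroup $H_0$ and integers $n_i$, define
\[ H_i=\delta_i^{n_i}(H_{i-1}),\qquad
   x_i=\vol_{T_i}(H_i)=\vol_{T_i}(H_{i-1}). \]
Then $\vol_{T_{i+1}}(H_{i-1})=x_{i-1}$ and
$\vol_{T_{i+1}}(H_i)=x_{i+1}$. Whenever $x_i>0$, Theorem \ref{th:B}
gives
\begin{align}
  x_{i-1}+x_{i+1}&>2x_i &&\text{if $|n_i|\geq5$,}\label{eq:strict}\\
  x_{i-1}+x_{i+1}&\geq2x_i &&\text{if $|n_i|\geq4$ and $H_0$ is cyclic.}
  \label{eq:weak}
\end{align}

\begin{thm}\label{th:A}
  Let $\delta_1,\delta_2\in\Out F_k$ be the Dehn twists for a
  hyperbolic--hyperbolic pair of cyclic trees, and let
  $\Gamma=\la\delta_1^m,\delta_2^n\ra$.
  \begin{enumerate}
  \item If $|m|,|n|\geq4$, then $\Gamma$ is free with basis
    $\delta_1^m,\delta_2^n$.
  \item If $|m|,|n|\geq5$ and $\phi\in\Gamma$ is not conjugate in
    $\Gamma$ to a power of $\delta_1^m$ or $\delta_2^n$, then every
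    $\phi$--periodic conjugacy class of a free factor or cyclic
    subgroup is fixed by both $\delta_1$ and $\delta_2$. In
    particular, if the trees fill, then $\phi$ is hyperbolic and fully
    irreducible.
  \end{enumerate}
\end{thm}

\begin{proof}
  (1) Every nonempty reduced word in $\delta_1^m,\delta_2^n$ is
  conjugate to an alternating word
  $\psi=\delta_l^{n_l}\cdots\delta_2^{n_2}\delta_1^{n_1}$ with $l$ odd
  and all $|n_i|\geq4$. Let $H_0$ be an edge group of $T_2$, so that
  $x_0=0$ and $x_1>0$. By \eqref{eq:weak} and induction, the sequence
  $x_0,x_1,\dots,x_{l+1}$ is strictly increasing, where
  $x_{l+1}=\vol_{T_2}(\psi(H_0))$. Thus $\psi(H_0)$ is not conjugate
  to $H_0$, and $\psi\neq1$.

  (2) The conclusion is unchanged by conjugating $\phi$ in $\Gamma$.
  So we may assume that
  $\phi=\delta_l^{n_l}\cdots\delta_2^{n_2}\delta_1^{n_1}$ with
  $l\geq2$ even and all $|n_i|\geq5$. Extend the exponents
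  periodically to all $i\in\BZ$. If the conjugacy class of a free
  factor or cyclic subgroup $H_0$ is $\phi$--periodic, then the
  sequence $(x_i)$ is periodic. By \eqref{eq:strict} its maximum
  cannot be positive. Hence $\vol_{T_1}(H_0)=\vol_{T_2}(H_0)=0$, and
  Lemma \ref{lm:zero} shows that both twists fix the class of $H_0$.
\end{proof}

\begin{rmk}\label{rm:roots}
  A twist for a splitting over a non-maximal cyclic subgroup is a
  power of a twist for a cyclic tree in our sense
  \cite[Remark 3.4]{CP}. If two twists have no common invariant class
  of proper free factors or nontrivial cyclic subgroups, then neither
  do their roots. So the conclusions for filling pairs hold for
  arbitrary cyclic edge groups.
\end{rmk}

\begin{rmk}
  Without the filling hypothesis, Theorem \ref{th:A}(2) fails for
  squares. In $\Out F_2=\GL(2,\BZ)$, the twists
  $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
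  $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ are
  hyperbolic--hyperbolic and have no common invariant rank one free
  factor. But $\delta_1^2\delta_2^{-2}$ has trace $-2$, so it
  preserves one.
\end{rmk}

\section{Powers are necessary}\label{sc:example}

\begin{thm}\label{th:C}
  For every $k\geq3$ there are filling cyclic trees for $F_k$ whose
  Dehn twists $\delta_1,\delta_2$ have the following property: for
  every $n$, the element $\delta_1^{-1}\delta_2^n\delta_1\delta_2^n$
  fixes the conjugacy class of a primitive element.
\end{thm}

\begin{proof}
  Let $x,z,b_3,\dots,b_k$ be a basis of $F$, and put
  \[ t=b_3,\qquad A=\la x,z,b_4,\dots,b_k\ra,\qquad
     d=x^2z^2b_4^2\cdots b_k^2. \]
  Let $T_2$ be the tree of the HNN-extension over $\la d\ra$ with
  stable letter $t$ and vertex group $V_2=A*\la t^{-1}dt\ra$. Its
  twist $\delta_2$ fixes $A$ and sends $t\mapsto dt$. Next put
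  \[ y=tzt^{-1},\qquad c=x^{-1}y,\qquad a_j=x^jb_jy^j
     \quad(3\leq j\leq k). \]
  Then $x,c,a_3,\dots,a_k$ is a basis of $F$. Let $T_1$ be the tree of
  the HNN-extension over $\la c\ra$ with stable letter $x^{-1}$ and
  vertex group $V_1=\la c,xcx^{-1},a_3,\dots,a_k\ra$. Using the
  generator $c^{-1}$ of the edge group, its twist $\delta_1$ fixes $c$
  and the $a_j$, and sends $x\mapsto xc=y$.

  Both $x$ and $y$ are conjugate into $A$, so $\delta_2$ fixes their
  conjugacy classes. Hence $\delta_1^{-1}\delta_2^n\delta_1\delta_2^n$
  fixes the class of $x$. It remains to show that $T_1$ and $T_2$
  fill.

  Form a labeled graph $\Lambda$ as follows. Take a path
  $P_{-1},P_0,\dots,P_k$ of edges labeled $x$ and a path
  $Q_{-k},\dots,Q_0,Q_1$ of edges labeled $z$, both oriented toward
  increasing indices. Add an edge labeled $t$ from $P_i$ to $Q_i$ for
  $i=-1,0,1$. For $3\leq j\leq k$, add a path of length two reading
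  $b_jt$ from $P_j$ to $Q_{-j}$. The labels define an immersion of
  $\Lambda$ into the rose, and the generators
  \[ c=x^{-1}tzt^{-1},\qquad xcx^{-1}=tzt^{-1}x^{-1},\qquad
     a_j=x^jb_jtz^jt^{-1} \]
  of $V_1$ are read by loops at $P_0$. So every cyclically reduced
  word conjugate into $V_1$ is read by an immersed loop in $\Lambda$.

  Deleting the $t$--edges from $\Lambda$ leaves a forest, in which no
  component has both an $x$--edge and a $z$--edge. Thus no immersed
  loop reads a word in $A$, and no path reads $d$. Every nontrivial
  element of $V_2$ is conjugate to a cyclically reduced word that lies
  in $A$ or contains $d^{\pm1}$ as a subword. Therefore no nontrivial
  element of $F$ is elliptic in both trees. In particular the pair is
  hyperbolic--hyperbolic.

  Suppose that both twists fix the conjugacy class of $X$, a proper
  free factor or nontrivial cyclic subgroup. Letting $n\to\infty$ in
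  Theorem \ref{th:B} shows that $\vol_{T_1}(X)=\vol_{T_2}(X)=0$. If
  $X$ fixed a point of $T_2$, it would act freely on $T_1$ and have
  positive free volume there. So $X$ fixes no point of $T_2$, and some
  edge of $T_2^X$ has nontrivial stabilizer in $X$. Then $X$ is not
  cyclic, so it is a free factor, and after conjugating we have
  $d\in X$.

  By Whitehead's lemma, a cyclically reduced word contained in a
  proper free factor has a Whitehead graph that is disconnected or has
  a cut vertex \cite{Stallings}. The Whitehead graph of $d$ in the
  given basis of $A$ is a circle. Hence the free factor $X\cap A$ of
  $A$ is all of $A$. As $A$ has rank $k-1$, this forces $X=A$. But $A$
  fixes a point of $T_2$, a contradiction.
\end{proof}

For $n\neq0$, the word $\delta_1^{-1}\delta_2^n\delta_1\delta_2^n$ is
cyclically reduced and involves both $\delta_1$ and $\delta_2^n$. So
for this filling pair, the two conclusions of Theorem \ref{th:A}
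cannot both hold for $\la\delta_1,\delta_2^n\ra$, however large $n$
is.

\begin{thebibliography}{99}

\bibitem{Behrstock} J.~Behrstock, \emph{Asymptotic geometry of the
  mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{Bering} E.~A. Bering~IV, \emph{Uniform independence for Dehn
  twist automorphisms of a free group}, Proc. Lond. Math. Soc. 118
  (2019). arXiv:1709.07468.

\bibitem{CP} M.~Clay and A.~Pettet, \emph{Twisting out fully
  irreducible automorphisms}, Geom. Funct. Anal. 20 (2010).
  arXiv:0906.4050.

\bibitem{CM} M.~Culler and J.~W. Morgan, \emph{Group actions on
  $\mathbb R$-trees}, Proc. London Math. Soc. 55 (1987).

\bibitem{DH} A.~J. Duncan and J.~Howie, \emph{The genus problem for
  one-relator products of locally indicable groups}, Math. Z. 208
  (1991).

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux
  de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

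\bibitem{Gultepe} F.~G\"ultepe, \emph{Fully irreducible automorphisms
  of the free group via Dehn twisting in $\sharp_k(S^2\times S^1)$},
  Algebr. Geom. Topol. 17 (2017). arXiv:1411.7668.

\bibitem{HT} H.~Hamidi-Tehrani, \emph{Groups generated by positive
  multi-twists and the fake lantern problem}, Algebr. Geom. Topol. 2
  (2002), 1155--1178.

\bibitem{Howson} A.~G. Howson, \emph{On the intersection of finitely
  generated free groups}, J. London Math. Soc. 29 (1954).

\bibitem{Ivanov} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller
  modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{LW} L.~Louder and H.~Wilton, \emph{Stackings and the
  $W$-cycles conjecture}, Canad. Math. Bull. 60 (2017).

\bibitem{Seo} D.~Seo, \emph{Dynamics of Dehn twists in the outer
  automorphism group of a free group}, arXiv:2511.15063.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

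\bibitem{Stallings} J.~R. Stallings, \emph{Whitehead graphs on
  handlebodies}, in Geometric group theory down under (Canberra,
  1996), de Gruyter, 1999.

\bibitem{Thurston} W.~P. Thurston, \emph{On the geometry and dynamics
  of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\end{thebibliography}

\end{document}
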